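\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\BB}{\mathbb B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}

\title{Pressure metrics on stable families of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be a stable holomorphic family of rational maps of degree $D\ge2$, with no assumption on the critical orbits. We construct a real-analytic pressure form on $\Omega$ and find all its null vectors. Away from Latt\`es maps, a non-trivial vector is null exactly when the Julia set lies in a circle and the vector bends this circle. We deduce that the form defines a path metric on every non-Latt\`es family with discrete fibers over moduli space, and that it is Riemannian for polynomials with connected Julia set. We also prove that McMullen's Weil--Petersson semi-norm on Blaschke products is a norm in every degree, as conjectured by He, Lee and Park.
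\end{abstract}

\maketitle

\section{Introduction}

Thermodynamic formalism recovers the Weil--Petersson metric of Teichm\"uller space from the lengths of closed geodesics \cite{McM08,Bri10}. The resulting \emph{pressure form} extends to quasi-Fuchsian space. Bridgeman \cite{Bri10} showed that it degenerates there only along the Fuchsian locus, in the pure bending directions. Surfaces with cusps were treated by Kao \cite{Kao20} and Bray--Canary--Kao \cite{BCK23}.

On the other side of Sullivan's dictionary, McMullen \cite{McM08} defined such a form on the space $\mathcal B_D$ of Blaschke products of degree $D$. He and Nie \cite{HN23} defined it on hyperbolic components, and proved its non-degeneracy under an additional condition. Bianchi and He \cite{BH24} constructed it on the \emph{$\Lambda$-hyperbolic components} of a family $\Lambda$ defined by parabolic relations. These are stable components in which every critical point converges to an attracting or parabolic cycle. Their main theorem is that the form defines a path metric if $\Lambda$ consists of polynomials and the component is bounded. They later proved the same for bounded components of Misiurewicz families of polynomials \cite{BH25}.

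In this paper we construct the form on every stable family of rational maps, and we prove the analogue of Bridgeman's theorem in this generality.

\subsection{Statement of results}

Let $(f_\lambda)_{\lambda\in\Omega}$ be a holomorphic family of rational maps of degree $D\ge2$, parametrized by a connected complex manifold. We assume that it is \emph{stable}: near each $\lambda_0$, a holomorphic motion $\Psi_\lambda\colon J_{\lambda_0}\to J_\lambda$ of the Julia sets conjugates the dynamics. As in \cite{BH24}, a stable component in a subfamily of moduli space is regarded as such a family by means of local lifts. Set
\[
P_\lambda(t)=\sup_\mu\Big(h_\mu-t\int\log|f_\lambda'|\,d\mu\Big),
\]
where $\mu$ ranges over the invariant probability measures on $J_\lambda$. A measure attaining the supremum is an \emph{equilibrium state}. For $\eta\in(0,\log D)$, the \emph{Bowen number} $\delta_\eta(\lambda)$ is the unique $t>0$ with $P_\lambda(t)=\eta$.

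\begin{thm}\label{t:form}
Let $\Omega$ be a stable family and $\eta\in(0,\log D)$. Then $\delta_\eta$ is real-analytic, and each $f_\lambda$ has a unique equilibrium state $\nu_\lambda$ for $t=\delta_\eta(\lambda)$. The function
\[
G_{\lambda_0}(\lambda)=\delta_\eta(\lambda)\int\log|f'_\lambda|\circ\Psi_\lambda\,d\nu_{\lambda_0}
\]
is real-analytic near $\lambda_0$ and has a critical point there. Its Hessian $\langle\cdot,\cdot\rangle_G$ at $\lambda_0$ is positive semi-definite and depends real-analytically on $\lambda_0$.
\end{thm}

On $\Lambda$-hyperbolic components, this is the \emph{Hessian form} of \cite{BH24}. The \emph{pressure form} is its conformal multiple $\|v\|_{\cP}^2=\|v\|_G^2/h_{\nu_\lambda}$. We write $d_G(\lambda,\lambda')$ for the infimum of the $\|\cdot\|_G$-lengths of the piecewise $C^1$ paths from $\lambda$ to $\lambda'$.

A vector $\dot f\in T_f\mathrm{Rat}_D$ is \emph{trivial} if it is tangent to the M\"obius conjugacy class of $f$. This means that $\dot f=X\circ f-f'X$ for a holomorphic vector field $X$ on $\PP$. If $J(f)$ lies in a circle, the reflection $\iota$ in this circle commutes with $f$, so $g\mapsto\iota g\iota$ induces an antilinear involution $\iota_*$ of $T_f\mathrm{Rat}_D$. In this case we call $\dot f$ a \emph{bending} vector if $\dot f+\iota_*\dot f$ is trivial. We use the same words for $v\in T_\lambda\Omega$ when they apply to the derivative of $f_\lambda$ along $v$. Our main result is the following.

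\begin{thm}\label{t:main}
Let $\Omega$ be a stable family and $\eta\in(0,\log D)$. If $\Omega$ contains a Latt\`es map, then $\langle\cdot,\cdot\rangle_G$ vanishes identically. Otherwise:
\begin{enumerate}
\item a vector $v\in T_\lambda\Omega$ satisfies $\|v\|_G=0$ if and only if $v$ is trivial, or $J_\lambda$ lies in a circle and $v$ is a bending vector;
\item $d_G$ is a distance if and only if the map from $\Omega$ to the moduli space $\mathrm{rat}_D$ has discrete fibers, and in that case it induces the usual topology.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:poly}
The Hessian form defines a metric on every $\Lambda$-hyperbolic component, polynomial or rational, bounded or not. In a stable family of polynomials with connected Julia sets, its only null vectors are the trivial ones. In particular, on the bounded components of \cite[Theorem 1.1]{BH24}, it is a Riemannian metric wherever $T_\lambda\Omega$ contains no non-zero trivial vector.
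\end{cor}

The last proviso is needed because marking the critical points can create trivial vectors where they collide. Connectedness is also needed: for $z^2+c$ with $c<-2$, the imaginary direction is a non-trivial bending vector.

Theorem \ref{t:main} rests on a statement about a single map. For a repelling cycle $C$ with multiplier $\rho(C)$ and a vector $\dot f$, put
\[
\ell(C)=\log|\rho(C)|,\qquad \alpha(C)=\dot\rho(C)/\rho(C).
\]

\begin{thm}\label{t:rigid}
Let $f$ be a rational map of degree $D\geq2$ which is not a Latt\`es map. Let $\dot f\in T_f\mathrm{Rat}_D$ and $K\in\R$. Suppose that $\re\alpha(C)=K\ell(C)$ for all but finitely many repelling cycles $C$. Then $K=0$, and either $\dot f$ is trivial, or $J(f)$ lies in a circle and $\dot f$ is a bending vector.
\end{thm}

\begin{cor}\label{c:blaschke}
If $f$ is not a Latt\`es map and $\alpha(C)=0$ for all but finitely many repelling cycles, then $\dot f$ is trivial. In particular, McMullen's Weil--Petersson semi-norm on $\mathcal B_D$ is a norm for every $D\ge2$.
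\end{cor}

The last assertion was conjectured by He, Lee and Park \cite{HLP24}. In \cite{HLP25} they proved it for $D=2$ and, in general, for almost every vector and for vectors transverse to a certain foliation. They also showed there that the semi-norm defines a path metric.

The construction in \cite{BH24} requires $\eta>0$, whereas the forms of \cite{McM08,HN23} correspond to $\eta=0$. We reach this endpoint for parabolic families.

\begin{thm}\label{t:zero}
Let $\Omega$ be a stable family whose Julia sets contain no critical point. Then $\lambda\mapsto\dim_HJ_\lambda$ is real-analytic. As $\eta\to0$, the pressure forms converge to a real-analytic form, which satisfies (1) and (2) of Theorem \ref{t:main}.
\end{thm}

The first assertion is Ruelle's theorem \cite{Rue82} for hyperbolic families, and it was known for some parabolic families \cite{Muk14}. We do not treat $\eta=0$ when the Julia set contains critical points.

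\subsection{Strategy of the proof}

To prove Theorem \ref{t:form}, we attach to an arbitrary rational map a countable system of contracting inverse branches, and we show that it has exponential tails whenever the pressure is positive. Przytycki and Rivera-Letelier \cite{PRL11} built such inducing schemes for maps that expand away from the critical points and have suitable nice sets. We borrow their way of counting bad pull-backs, together with the construction of nice sets from \cite{RL07,Dob12}. The expansion hypothesis is replaced by a porosity argument in the spirit of \cite{KR97}.

To prove Theorem \ref{t:rigid}, we use periodic orbits that shadow a homoclinic orbit of a periodic point with multiplier $\rho$. These orbits and Ritt's theorem are the tools of Eremenko--van Strien \cite{EvS11} and Ji--Xie \cite{JX23}, who obtained global rigidity statements. Differentiating their multipliers produces a term of size $n\rho^{-n}$ which nothing can cancel. Similar expansions are used for group representations in \cite{Bri10,BCLS15}. We then reconstruct from the multipliers a vector field that trivializes $\dot f$. This last step is an infinitesimal counterpart of the extension theorem in \cite{BE07}.

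Finally, we bound $d_G$ from below by a Cram\'er--Rao inequality, which shows that the masses of cylinders are locally Lipschitz functions for $d_G$.

\subsection{Organization of the paper}

Section \ref{s:prelim} lists the known results that we use. Sections \ref{s:bowen} and \ref{s:form} prove Theorem \ref{t:form}. Section \ref{s:rigid}, which is independent of those two sections, proves Theorem \ref{t:rigid}. Theorem \ref{t:main} is proved in Section \ref{s:metric}, and Theorem \ref{t:zero} in Section \ref{s:zero}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notations and definitions}

Balls and derivatives refer to the spherical metric unless a coordinate is specified. Positive constants $c,C$ may change from line to line. A cycle is \emph{postcritical} if it meets the forward orbit of a critical point; there are finitely many such cycles. A map is \emph{special} if it is a Latt\`es map, or is conjugate to $z^{\pm D}$ or to plus or minus a Chebyshev polynomial.

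In a stable family, repelling cycles stay repelling, so each $\ell(C)$ is locally a positive pluriharmonic function $\ell_C(\lambda)$. The critical orbits form normal families \cite[Chapter 4]{McM94}. The motion $\Psi_\lambda$ preserves local degrees, because Julia sets are perfect and totally invariant. Near $\lambda_0$, it extends to a holomorphic motion of $\PP$ \cite{BR86}, which need not be a conjugacy.

\subsection{Inverse branches and invariant measures}

Let $f$ be a rational map with Julia set $J$. A \emph{branch} of \emph{order} $n=n(g)$ on a disc is a holomorphic map $g$ on this disc with $f^n\circ g=\mathrm{id}$. Its \emph{tails} are the branches $f^j\circ g$, $0\le j\le n$. Distinct branches of the same order have disjoint images. Koebe's theorem and the shrinking lemma \cite{LM97} give the following.

\begin{itemize}
\item[(K)] Let $0<r'<r$ with $r$ small, and let $y\in J$. The branches on $B(y,r)$ have bounded distortion and bounded derivative on $B(y,r')$. Their derivatives there tend to $0$ as the order tends to infinity. All bounds are uniform in $y$ and in the branch.
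\end{itemize}

Write $\chi_\mu=\int\log|f'|\,d\mu$, and let $\hat f\colon\hat J\to\hat J$ be the natural extension. Its points are the backward orbits $\hat x=(x_0,x_{-1},\dots)$.

\begin{itemize}
\item[(E1)] Every invariant probability measure on $J$ has $\chi_\mu\ge0$ \cite{Prz93}.
\item[(E2)] Let $\mu$ be ergodic with $h_\mu>0$. Then $\chi_\mu\geq h_\mu/2$. For almost every $\hat x$, all the branches along $\hat x$ are defined on a common disc around $x_0$. Every set of positive measure has Hausdorff dimension at least $h_\mu/\chi_\mu$. See \cite[Chapter 11]{PU10}.
\item[(E3)] For $t>0$, there is a probability measure $m$ on $J$ such that $m(f(A))=e^{P(t)}\int_A|f'|^t\,dm$ whenever $f$ is injective on the Borel set $A$.
\end{itemize}

For (E3), $P(t)$ is the infimum of the $u$ for which some probability measure on $J$ has Jacobian $e^u|f'|^t$ \cite[Theorem A]{PRS04}, and the infimum is attained by weak compactness. The support of $m$ is backward invariant, so it equals $J$. The function $P$ is continuous, convex and non-increasing, with $P(0)=\log D$ and $P(2)\le0$. Hence $\delta_\eta$ is well defined.

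The next lemma is in the spirit of \cite{Ran93}.

\begin{lem}\label{l:harnack}
In a stable family, each $\lambda_0$ is the center of a ball on which, for every non-atomic invariant probability measure $\mu$ on $J_{\lambda_0}$, the function $\chi_\mu(\lambda)=\int\log|f_\lambda'|\circ\Psi_\lambda\,d\mu$ is non-negative and pluriharmonic. In particular, $\chi_\mu(\lambda)\to\chi_\mu(\lambda_0)$ as $\lambda\to\lambda_0$, uniformly in $\mu$.
\end{lem}

\begin{proof}
For each $x\in J_{\lambda_0}$, choose measurably one of the charts $z$, $1/z$ in which $|\Psi_\lambda(x)|\le2$ throughout a fixed small ball. Computing derivatives in these charts changes the integrand by a bounded coboundary. For non-critical $x$, the new integrand is pluriharmonic in $\lambda$ and uniformly bounded above. Its integral is non-negative by (E1), hence finite and pluriharmonic. The last claim follows from Harnack's inequality, since $\chi_\mu(\lambda_0)\le\log\|f'_{\lambda_0}\|_\infty$.
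\end{proof}

\subsection{Transfer operators}\label{ss:transfer}

Let $\sigma$ be the shift on $\Sigma=\cI^{\mathbb N}$, where $\cI$ is countable. Let $\mathcal H$ be the Banach space of bounded functions whose oscillation on cylinders of length $k$ is $O(2^{-k})$. A function is \emph{locally H\"older} if it satisfies this oscillation bound for $k\ge1$, without necessarily being bounded. We use the following facts \cite[Chapters 2 and 4]{MU03}.

Let $\phi$ be locally H\"older with $\sum_{g\in\cI}\sup_{[g]}e^\phi<\infty$, and let $\cP(\phi)$ be its pressure. Then $e^{\cP(\phi)}$ is a simple isolated eigenvalue of the operator $\mathcal L_\phi u(\omega)=\sum_ge^{\phi(g\omega)}u(g\omega)$ on $\mathcal H$. There is a unique invariant Gibbs measure $\tilde\nu$, and it is ergodic with full support. An invariant probability measure $\tilde\mu$ for which $\phi$ is integrable satisfies $h_{\tilde\mu}+\int\phi\,d\tilde\mu\le\cP(\phi)$, with equality exactly when $\tilde\mu=\tilde\nu$.

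Suppose that $\phi$ depends on real parameters, and that the series defining $\mathcal L_\phi$ extends to a normally convergent series of holomorphic operator-valued functions. Then $\cP(\phi)$ is real-analytic, and
\begin{equation}\label{e:der}
\partial_1\cP=\int\partial_1\phi\,d\tilde\nu,\qquad
\partial_1\partial_2\cP=\Cov(\partial_1\phi,\partial_2\phi)+\int\partial_1\partial_2\phi\,d\tilde\nu .
\end{equation}
Here $\Cov$ is the asymptotic covariance, a positive semi-definite form, and $\Var(u)=\Cov(u,u)$. For a locally H\"older $u\in L^2(\tilde\nu)$ of mean zero, $\Var(u)=0$ if and only if all periodic sums of $u$ vanish. A locally H\"older function with vanishing periodic sums is the coboundary of a bounded function.

\section{Analyticity of the Bowen function}\label{s:bowen}

Fix $\lambda_0\in\Omega$ and write $f=f_{\lambda_0}$, $J=J_{\lambda_0}$.

\subsection{An inducing scheme}\label{ss:scheme}

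Choose a repelling periodic point $q$ whose cycle is not postcritical. Choose a small disc $O\ni q$ on which the branches following this cycle backwards are defined and shrink to the cycle. The orbits of the critical points in the Fatou set accumulate on $J$ only at parabolic points, so we may assume that they avoid $O$.

Pick a non-periodic point of $J\cap O$ and rotate the sphere so that this point is $0$. Write $B_s=\{|z|<s\}$, fix $r_0$ with $B_{4r_0}\subset O$, and put
\[
U=B_{r_0},\qquad U'=B_{2r_0},\qquad U''=B_{3r_0}.
\]
Since $0$ is not periodic, a branch $g$ of positive order with $g(B_{3a})\cap B_{3a}\ne\emptyset$ has large order when $a$ is small. By (K), we can fix $a<r_0/10$ so that every such branch on $U'$ satisfies
\begin{equation}\label{e:contract}
|g'|\le1/10\ \text{ on }U,\qquad g(U)\subset B_{r_0/2},\qquad g(U')\subset U\ \text{ if $g$ extends to }U'',
\end{equation}
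the derivative being taken in the coordinate $z$.

Call a branch on $U'$ \emph{admissible} if each of its tails $\tilde g$ of positive order with $\tilde g(B_{2a})\cap B_{2a}\ne\emptyset$ satisfies $\tilde g(U')\subset U$. We have three properties.

\begin{itemize}
\item[(A1)] Tails of admissible branches are admissible. Branches on $U''$ are admissible.
\item[(A2)] If $g_1$ is a branch on $U'$, and $g_2$ is admissible of positive order with $g_2(B_{2a})\cap B_{2a}\ne\emptyset$, then $g_1g_2$ is admissible.
\item[(A3)] For each $r'>0$, there is a finite set of branches $\beta$ on $U''$ such that every ball $B(y,r')$, $y\in J$, contains some $\beta(U'')$.
\end{itemize}

The first is immediate. For (A2), note that $g_2(U')\subset U$ and $g_2(B_{2a})\subset B_{3a}$. If $\tilde g_1$ is a tail of $g_1$ of positive order and $\tilde g_1g_2(B_{2a})$ meets $B_{2a}$, then \eqref{e:contract} applies to $\tilde g_1$. Hence $\tilde g_1g_2(U')\subset U$. For (A3), follow the cycle of $q$ backwards for a long time, then use that the preimages of $q$ are dense in $J$ and non-critical.

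\begin{lem}\label{l:nice}
There is a domain $V$ with $B_a\subset V\subset B_{2a}$ such that every admissible $g$ with $g(V)\cap V\neq\emptyset$ satisfies $g(V)\subset V$.
\end{lem}

\begin{proof}
Let $V_n$ be the component containing $B_a$ of the union of the sets $g(B_a)$, over the admissible $g$ with $0\le n(g)\le n$. We show by induction that $V_n\subset B_{2a}$.

Let $Y$ be a component of the union over $1\le n(g)\le n$, and suppose that $Y$ meets $B_a$. Let $g_0$ have minimal order $n_0$ among the branches contributing to $Y$. The set $f^{n_0}(Y)$ is connected and contains $B_a$, so by (A1) it lies in $V_{n-1}\subset B_{2a}$. Thus $Y\subset g_0(B_{2a})$, which has diameter at most $2a/5$ by \eqref{e:contract}. This completes the induction.

Put $V=\bigcup V_n$. If $g$ is admissible, then by (A2) the connected set $g(V)$ is a union of images of $B_a$ under admissible branches. So it lies in $V$ as soon as it meets $V$.
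\end{proof}

Let $\cG$ be the semigroup of admissible branches $g$ of positive order with $g(V)\subset V$. Let $\cI\subset\cG$ be the set of those which are not products of two elements of $\cG$. We claim that
\begin{equation}\label{e:disj}
g\in\cI,\quad g_1\text{ admissible},\quad 0<n(g_1)<n(g)\quad\Longrightarrow\quad g(V)\cap g_1(V)=\emptyset .
\end{equation}
Otherwise Lemma \ref{l:nice} puts both $g_1$ and the tail $g_2=f^{n(g_1)}g$ in $\cG$, and $g=g_1g_2$. In particular, the sets $g(V)$, $g\in\cI$, are disjoint. For $\omega\in\Sigma=\cI^{\mathbb N}$, put $\pi(\omega)=\lim_k\omega_0\cdots\omega_k(0)\in J\cap\overline V$ and $n(\omega)=n(\omega_0)$.

Let $\hat V$ be the set of $\hat x\in\hat J$ with $x_0\in V$ along which all branches are defined on $U'$ and admissible. By Lemma \ref{l:nice} and (A2), the return times of $\hat x\in\hat V$ to $\hat V$ are the orders of the $g\in\cG$ with $x_0\in g(V)$. The first one corresponds to an element of $\cI$. Hence, on the points that return infinitely often in both directions, the first return map is conjugate to the shift on a subset of $\cI^{\mathbb Z}$. This subset consists of the sequences all of whose shifts are sent into $V$ by $\pi$.

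We say that an ergodic measure $\mu$ on $J$ \emph{lifts} if its natural extension gives positive mass to $\hat V$. It then induces an ergodic measure $\tilde\mu$ on $\Sigma$. The formulas of Kac and Abramov give
\begin{equation}\label{e:abramov}
\bar n:=\int n\,d\tilde\mu<\infty,\qquad h_{\tilde\mu}=\bar n\,h_\mu .
\end{equation}
Conversely, every ergodic $\tilde\mu$ with full support and $\bar n<\infty$ arises in this way. Indeed, by (A3) some $g\in\cG$ maps $\overline V$ into $V$. Almost every $\omega$ contains the corresponding word, so $\pi(\omega)\in V$.

None of these choices depends on $\eta$.

\subsection{Exponential tails}

Let $x\in J$. An integer $j\ge0$ is an \emph{$r$-time} of $x$ if some branch of order $j$ on $B(f^jx,r)$ sends $f^jx$ to $x$. An integer $n\geq1$ is a \emph{return} of $x$ if $x\in g(V)$ for some branch $g$ of order $n$ on $U''$. By \eqref{e:disj}, if $g\in\cI$, then $g(0)$ has no return smaller than $n(g)$.

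\begin{lem}\label{l:count}
Given $\eps>0$, there are $\theta,C>0$ and arbitrarily small $r>0$ with the following property. For all $y\in J$ and $n\ge1$, at most $Ce^{\eps n}$ points of $f^{-n}(y)$ have fewer than $\theta n$ $r$-times in $[0,n]$.
\end{lem}

\begin{proof}
Fix $N$. No critical point in $J$ is periodic. We can therefore choose $r_1$ so that, for each critical point $c$, no orbit in $J$ visits $B(c,r_1)$ twice within $N$ steps. Choose $r$ so that pull-backs of order at most $N$ of balls of radius $r$ have diameter less than $r_1$.

Given $x\in f^{-n}(y)$, define $n=j_0>j_1>\dots>j_k=0$ as follows. If $j_i$ is an $r$-time, put $j_{i+1}=j_i-1$. Otherwise, pull $B(f^{j_i}x,r)$ back along the orbit until the pull-back first contains a critical point, and let $j_{i+1}$ be the index at which this happens. This pull-back is determined by $f^{j_i}x$, by $j_i-j_{i+1}$ and by the critical point, and it has degree at most $D$ over the ball. So, once the $j_i$ are given, each step leaves at most $2D^2$ choices for $f^{j_{i+1}}x$.

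For the points that we are counting, there are fewer than $\theta n$ steps of the first kind. At most $n/N$ steps are longer than $N$. Each remaining step ends within $r_1$ of a critical point, so there are at most $2D(n/N+1)$ of them. The number of points is thus at most $\sum_k\binom nk(2D^2)^k$, summed over $k\le(\theta+3D/N)n+2D$. It suffices to take $\theta$ small and $N$ large.
\end{proof}

Now fix $t>0$ with $\eta:=P(t)\ge0$, and let $m$ be as in (E3). For a branch $g$ on a disc containing $A$, we have
\begin{equation}\label{e:conf}
m(g(A))=e^{-\eta n(g)}\int_A|g'|^t\,dm .
\end{equation}
Given $y\in J$, a small $r'>0$ and $N_0\ge1$, let $\mathcal A=\mathcal A(y,r',N_0)$ be the set of branches $g$ on $B(y,2r')$ such that some point of $J\cap g(B(y,r'))$ has no return in $[N_0,n(g))$.

\begin{lem}\label{l:holes}
For each small $r>0$, there is $\eps>0$ such that the following holds for all $y,r',N_0$. Let $E_k$ be the union of the sets $g(B(y,r'))$, over the $g\in\mathcal A$ for which $g(y)$ has at least $k$ $2r$-times in $[0,n(g)]$. Then $m(E_k)\le Ce^{-\eps k}$, with $C$ independent of $k$.
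\end{lem}

\begin{proof}
In Steps 1 and 2, the constants do not depend on $y,r',N_0$.

\emph{Step 1: holes.} By (K), there are $\kappa>0$ and $\kappa'\in(0,r/2)$ with the following property. If $j$ is an $r$-time of $x$, with branch $g$, then the ball $\Delta=\Delta(x,j)$ of center $x$ and radius $s=\kappa/|(f^j)'(x)|$ satisfies
\[
g(B(f^jx,\kappa'))\subset\Delta,\qquad 15\Delta\subset g(B(f^jx,r/2)).
\]
By (A3), choose $\beta$ from a fixed finite set with $\beta(U'')\subset B(f^jx,\kappa')$. Define the \emph{hole} of $\Delta$ as $H=g\beta(B_{a/2})\subset\Delta$. By (K) and \eqref{e:conf}, we have $m(15\Delta)\le Cm(H)$. Moreover, the $cs$-neighborhood of $H$ lies in $g\beta(V)$.

Call $\Delta(x,j)$ \emph{free} if $j\ge N_0$ and $x$ has no return in $[N_0,j]$. We claim:
\begin{equation}\label{e:hole}
\text{if $\Delta$ and $\Delta'=\Delta(x',j')$ are free and $3\Delta'$ meets $H$, then $\Delta'$ has radius $s'\geq c's$.}
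\end{equation}
We may assume that $3s'<cs$, so that $x'\in g\beta(V)$. Then $n=j+n(\beta)\geq N_0$ is a return of $x'$, which forces $j'<n$. The tails of $g\beta$ have bounded derivative on $V$. Hence $|(f^{j'})'(x')|\le C|(f^n)'(x')|\le C|(f^j)'(x)|$, which proves \eqref{e:hole}.

\emph{Step 2: counting scales.} Let $W_i$ be the union of the free balls with radius in $(2^{-i-1},2^{-i}]$. The radii are bounded, by (K). Put
\[
\theta_i(z)=\max\{0,\,1-2^i\operatorname{dist}(z,W_i)\},\qquad\Theta=\sum_i\theta_i ,
\]
where $\theta_i=0$ if $W_i$ is empty. Suppose that $\Theta(z)>k\geq0$, and let $i$ be the first index at which the partial sum exceeds $k$. Then $z\in3\Delta$ for a free ball $\Delta$ of this scale. The partial sum is $2^{i+1}$-Lipschitz, so on the hole $H$ of $\Delta$ it differs from $k$ by at most $9$. By \eqref{e:hole}, only boundedly many of the later terms are non-zero on $H$. Thus $|\Theta-k|<C_1$ on $H$.

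Apply the Vitali covering lemma to these balls $3\Delta$. It gives $m(\Theta>k)\le C\,m(|\Theta-k|<C_1)$, and therefore
\[
m(\Theta>k+C_1)\le\frac C{C+1}\,m(\Theta>k-C_1).
\]
So $m(\Theta>k)$ decays exponentially in $k$.

\emph{Step 3.} Let $g$ contribute to $E_k$, and let $x\in J\cap g(B(y,r'))$ have no return in $[N_0,n(g))$. By (K), there is $N'=N'(r,r')\geq1$ such that $f^jg(B(y,r'))$ has diameter less than $\kappa'$ for $j\le n(g)-N'$. Hence every $2r$-time $j\in[N_0,n(g)-N']$ of $g(y)$ is an $r$-time of $x$, and $\Delta(x,j)$ is a free ball containing $g(B(y,r'))$.

By (K) again, there is $N=N(r)$ such that $r$-times of $x$ at least $N$ apart give radii with ratio at least $4$. So $\Theta\ge(k-N_0-N')/N$ on $E_k$, and Step 2 concludes the proof.
\end{proof}

\begin{prop}\label{p:tail}
Suppose that $\eta>0$. There is $\eps_0\in(0,\eta)$ such that, for all $y,r',N_0$,
\[
\sum_{g\in\mathcal A,\ n(g)=n}|g'(y)|^t=O\big(e^{(\eta-\eps_0)n}\big).
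\]
\end{prop}

\begin{proof}
Apply Lemma \ref{l:count} with $\eps=\eta/2$, and call the resulting radius $2r$. By (K), the branches for which $g(y)$ has fewer than $\theta n$ $2r$-times contribute $O(e^{\eta n/2})$. For the others, the sets $g(B(y,r'))$ are disjoint and contained in $E_{\theta n}$. Each has mass at least $ce^{-\eta n}|g'(y)|^t$, so Lemma \ref{l:holes} applies.
\end{proof}

We have $\cI\subset\mathcal A(0,r',1)$ for small $r'$, and $|g'(0)|\ge\|f'\|_\infty^{-n(g)}$. So for $\eta>0$ there is $\eps>0$ with
\begin{equation}\label{e:sum}
\sum_{g\in\cI}|g'(0)|^{t-\eps}e^{-(\eta-\eps)n(g)}<\infty .
\end{equation}

\begin{lem}\label{l:gap}
Suppose that $\eta>0$. If an ergodic measure $\mu$ on $J$ does not lift, then $h_\mu-t\chi_\mu\le\eta-\eps_0$.
\end{lem}

\begin{proof}
By (E1), we may assume that $h_\mu>0$. By (E2), there are $r'>0$ and a set $\hat A\subset\hat J$ of positive measure such that all branches along each $\hat x\in\hat A$ are defined on $B(x_0,4r')$.

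Let $\hat x\in\hat A$, and suppose that $x_0$ has a return $n$, given by a branch $g$. If $n$ exceeds some $N_0=N_0(r')$, then by (K) the set $g(U')$ and all its pull-backs along $\hat x$ have diameter much smaller than $r_0$. Hence $\hat f^n\hat x\in\hat V$. As $\mu$ does not lift, this happens only on a null set.

By Poincar\'e recurrence and the ergodic theorem, there is thus a set $A\subset J$ of positive measure whose points $x$ have no return larger than $N_0$, have infinitely many $4r'$-times, and satisfy $n^{-1}\log|(f^n)'(x)|\to\chi_\mu$. Cover $J$ by finitely many balls $B(y,r')$ and fix a small $\eps>0$. Each point of $A$ lies in sets $g(B(y,r'))$ with $n=n(g)$ arbitrarily large, where $g\in\mathcal A(y,r',N_0+1)$ and
\[
e^{-n(\chi_\mu+\eps)}\le|g'(y)|\le e^{-n(\chi_\mu-\eps)}.
\]
By Proposition \ref{p:tail}, there are $O(e^{n(\eta-\eps_0+t\chi_\mu+t\eps)})$ such sets for each $n$. Each has diameter $O(e^{-n(\chi_\mu-\eps)})$. Letting $\eps\to0$ gives $\dim_HA\le(\eta-\eps_0+t\chi_\mu)/\chi_\mu$. The lemma follows from (E2).
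\end{proof}

\subsection{Dependence on the parameter}\label{ss:param}

\begin{lem}\label{l:move}
There is a ball $\BB$ centered at $\lambda_0$ such that every $g\in\cG$ continues to branches $g_\lambda$ of $f_\lambda$ on $U$, holomorphic in $(\lambda,z)\in\BB\times U$. They satisfy $|g_\lambda'|\le1/5$, $g_\lambda(U)\subset B_{3r_0/4}$, and $g_\lambda\Psi_\lambda=\Psi_\lambda g$ on $J\cap\overline V$.
\end{lem}

\begin{proof}
Extend $\Psi_\lambda$ to a motion of $\PP$. If $\BB$ is small, the set $\mathcal U=\{(\lambda,\Psi_\lambda(y)):\lambda\in\BB,\ y\in U'\}$ lies between $\BB\times B_{3r_0/2}$ and $\BB\times U''$. By normality, we may also assume that for $\lambda\in\BB$ the critical orbits in the Fatou set avoid $U''$.

The map $(\lambda,z)\mapsto(\lambda,f_\lambda^n(z))$ is then a covering over the complement in $\mathcal U$ of finitely many graphs $\lambda\mapsto\Psi_\lambda(y_i)$. This complement retracts by deformation onto its fiber over $\lambda_0$, so the section $g$ extends to it. The extension is holomorphic, and it extends across the graphs by Riemann's theorem. The conjugacy relation follows from the uniqueness of lifts and continuity.

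The maps $(\lambda,z)\mapsto g_\lambda(z)$, $g\in\cG$, omit a moving cycle of period at least $3$ that avoids $U''$. So they form a normal family on $\BB\times B_{3r_0/2}$. The two bounds now follow from \eqref{e:contract} after shrinking $\BB$.
\end{proof}

Put $\pi_\lambda=\Psi_\lambda\circ\pi$. This is the coding map of the system $(g_\lambda)$, so $\pi_\lambda(\omega)$ is holomorphic in $\lambda$. Define
\[
\psi_\lambda(g\omega)=\log|g_\lambda'(\pi_\lambda\omega)|\qquad(g\in\cI,\ \omega\in\Sigma),
\]
with derivatives in the coordinate $z$. Up to a bounded coboundary, $-\psi_\lambda$ is the Birkhoff sum of $\log|f_\lambda'|\circ\Psi_\lambda$ up to the first return. So every $\mu$ that lifts satisfies
\begin{equation}\label{e:kac}
\int\psi_\lambda\,d\tilde\mu=-\bar n\,\chi_\mu(\lambda).
\end{equation}

Write $\psi_\lambda(g\omega)=\psi_{\lambda_0}(g\omega)+\re\zeta_{g,\lambda}(\omega)$, where $\zeta_{g,\lambda}$ is holomorphic in $\lambda$ and vanishes at $\lambda_0$. By Koebe's theorem and Lemma \ref{l:move}, the H\"older seminorms of $\zeta_{g,\lambda}$ and $\psi_{\lambda_0}(g\,\cdot)$ are uniformly bounded. Since $\psi_\lambda<0$, the Borel--Carath\'eodory inequality gives, on a smaller ball,
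\begin{equation}\label{e:bc}
|\zeta_{g,\lambda}|\le C\,\|\lambda-\lambda_0\|\;\big|\log|g'(0)|\big| .
\end{equation}
Treat $\lambda$ and $\bar\lambda$ as independent complex variables. By \eqref{e:sum} and \eqref{e:bc}, the operators of the potentials $s\psi_\lambda-un$ satisfy the hypothesis of \eqref{e:der} for $(\lambda,s,u)$ near $(\lambda_0,t,\eta)$. Their pressure $\cP(\lambda,s,u)$ is therefore real-analytic. Moreover, $n$ is integrable for their Gibbs measures.

\begin{prop}\label{p:bowen}
Let $\eta\in(0,\log D)$ and $t=\delta_\eta(\lambda_0)$. For $\lambda$ near $\lambda_0$, the Bowen number $\delta_\eta(\lambda)$ is the solution $s$ of $\cP(\lambda,s,\eta)=0$, and it is real-analytic. The equilibrium state $\nu_\lambda$ is unique, and it corresponds to the Gibbs measure $\tilde\nu_\lambda$ of
\[
\phi_\lambda=\delta_\eta(\lambda)\psi_\lambda-\eta n .
\]
\end{prop}

\begin{proof}
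By \eqref{e:abramov}, \eqref{e:kac} and the variational principle on $\Sigma$, every $\mu$ that lifts satisfies
\begin{equation}\label{e:vp}
\bar n\,\big(h_\mu-s\chi_\mu(\lambda)-u\big)\le\cP(\lambda,s,u).
\end{equation}
Equality holds exactly for the measure coming from the Gibbs measure. The equality case gives $\cP(\lambda_0,t,\eta)\le0$. By Lemma \ref{l:gap}, there are measures that lift and for which $u=h_\mu-t\chi_\mu$ is arbitrarily close to $\eta$. For these values, $\cP(\lambda_0,t,u)\ge0$. Hence $\cP(\lambda_0,t,\eta)=0$.

Since $\partial_s\cP<0$, the equation $\cP(\lambda,s,\eta)=0$ has a real-analytic solution $s(\lambda)$ near $\lambda_0$. By Lemmas \ref{l:gap} and \ref{l:harnack}, for $\lambda$ near $\lambda_0$, every ergodic $\mu$ of positive entropy that does not lift has $h_\mu-s(\lambda)\chi_\mu(\lambda)<\eta$. The same holds in zero entropy by (E1). For the measures that lift, we use \eqref{e:vp}. Thus $P_\lambda(s(\lambda))=\eta$, with a single ergodic maximizer. The ergodic decomposition gives uniqueness.
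\end{proof}

\section{The Hessian form and the pressure form}\label{s:form}

We shrink $\BB$ so that Proposition \ref{p:bowen} holds on it, and we write $\delta=\delta_\eta$. A dot denotes the derivative along a vector $v\in T_\lambda\BB$.

\begin{proof}[Proof of Theorem \ref{t:form}]
Only the assertions on $G$ remain. For $\lambda,\lambda'\in\BB$ and $\bar n_\lambda=\int n\,d\tilde\nu_\lambda$, formula \eqref{e:kac} gives
\[
G_\lambda(\lambda')=-\frac1{\bar n_\lambda}\int\phi_{\lambda'}\,d\tilde\nu_\lambda-\eta .
\]
This is real-analytic in $(\lambda,\lambda')$, because $\int\psi_{\lambda'}\,d\tilde\nu_\lambda$ and $\bar n_\lambda$ are the derivatives at $0$ of the analytic function $(s,u)\mapsto\cP(\phi_\lambda+s\psi_{\lambda'}+un)$. Differentiating $\cP(\phi_\lambda)\equiv0$ by \eqref{e:der}, we get $\int\dot\phi\,d\tilde\nu_\lambda=0$ and $\Var(\dot\phi)=-\int\ddot\phi\,d\tilde\nu_\lambda$. So $\lambda$ is a critical point of $G_\lambda$, and
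\begin{equation}\label{e:var}
\|v\|_G^2=\frac{\Var(\dot\phi)}{\bar n_\lambda}\geq0,\qquad
\|v\|^2_{\cP}=\frac{\Var(\dot\phi)}{-\int\phi_\lambda\,d\tilde\nu_\lambda}.\qedhere
\end{equation}
\end{proof}

For $g\in\cG$, let $\ell_g(\lambda)=-\log|g_\lambda'|$, evaluated at the fixed point of $g_\lambda$. This is a positive multiple of some $\ell_C$. The periodic sums of $\psi_\lambda$ are exactly the numbers $-\ell_g(\lambda)$.

\begin{lem}\label{l:null}
We have $\|v\|_G=0$ if and only if there is $K\in\R$ with $\dot\ell_g=K\ell_g$ for all $g\in\cG$. In that case, $\dot\ell_C=K\ell_C$ for every repelling cycle $C$ that is not postcritical.
\end{lem}

\begin{proof}
If $\Var(\dot\phi)=0$, the periodic sums of $\dot\phi=\dot\delta\psi+\delta\dot\psi$ vanish, and we take $K=-\dot\delta/\delta$. Conversely, if $K$ exists, then $\dot\phi$ is cohomologous to $(\dot\delta+K\delta)\psi$. As $\dot\phi$ has mean zero and $\psi<0$, the coefficient vanishes. Hence $\Var(\dot\phi)=0$.

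Let $C$ be a repelling cycle of $f$ that is not postcritical, let $z\in C$, and let $\gamma$ be the local branch fixing $z$ that goes once around $C$. By (A3), some branch $\beta_2$ maps $U''$ into a small linearizing disc around $z$. There is also a branch $\beta_1$ near $z$ with $\beta_1(z)\in B_a$. For large $k$, the map $g_k=\beta_1\gamma^k\beta_2$ belongs to $\cG$. The chain rule gives $\ell_{g_k}=k\ell_C+O(1)$, uniformly near $\lambda_0$. These functions are positive and pluriharmonic, so by Harnack's theorem $\ell_{g_k}/k\to\ell_C$ locally uniformly on $\BB$, together with the derivatives. The last claim follows.
\end{proof}

\section{Infinitesimal rigidity of multipliers}\label{s:rigid}

Let $f,\dot f,K$ be as in Theorem \ref{t:rigid}. Choose a holomorphic curve $f_\tau$ with $f_0=f$ and derivative $\dot f$. Dots now denote $\partial_\tau$ at $\tau=0$, and we omit the index $\tau=0$. A repelling periodic point is \emph{regular} if its cycle $C$ is not postcritical and satisfies $\re\alpha(C)=K\ell(C)$. All but finitely many are regular.

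Let $p$ be a repelling point of period $l$ and multiplier $\rho$. Put $F=f^l$ and $\alpha=\dot\rho/\rho$. Let $L_\tau\colon\C\to\PP$ be a Poincar\'e function depending holomorphically on $\tau$, so that
\begin{equation}\label{e:poincare}
F_\tau(L_\tau(z))=L_\tau(\rho_\tau z),\qquad L(0)=p,\qquad L'(0)\neq0 .
\end{equation}
We are free to \emph{rescale} it, that is, to replace it by $L_\tau(e^{\kappa\tau}z)$ with $\kappa\in\C$. The image $L(\C)$ is the complement of the exceptional set of $f$, and $L^{-1}(p)$ is infinite. We use two known theorems.

\begin{itemize}
\item[(R)] If $L$ is periodic, then $f$ is special (Ritt \cite{Rit22}).
\item[(ES)] If all repelling multipliers of $f$ are real, then $f$ is a Latt\`es map or $J(f)$ lies in a circle (Eremenko--van Strien \cite{EvS11}).
\end{itemize}

\begin{lem}\label{l:real}
If all but finitely many repelling multipliers are real, then all of them are.
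\end{lem}

\begin{proof}
Let $p$ be any repelling periodic point and $b\in L^{-1}(p)\setminus\{0\}$. Write $L(b+w)=L(Q(w))$ with $Q(w)=cw^k+\cdots$ and $c\neq0$. By Rouch\'e's theorem, there are $w_n\to0$ with $Q(w_n)=\rho^{-n}(b+w_n)$. The points $L(Q(w_n))$ tend to $p$, differ from $p$, and are fixed by $F^n$. Their multipliers are $\rho_n=\rho^nQ'(w_n)\sim kb/w_n$, so $\rho_n^k\sim k^kb^{k-1}c\,\rho^n$. For large $n$, the number $\rho_n$ is real. Hence so is $\rho=\lim(\rho_{n+1}/\rho_n)^k$.
\end{proof}

\subsection{Homoclinic expansions}

From now on, $p$ is regular. Then $L$ is unramified over the backward orbit of $p$. For each $b\in L^{-1}(p)\setminus\{0\}$, there is therefore a unique holomorphic family $T_\tau$ of univalent germs at $0$ with
\[
L_\tau\circ T_\tau=L_\tau,\qquad T(0)=b=:b_T .
\]
Let $\cT$ be the set of these families. By \eqref{e:poincare}, if $S,T\in\cT$, then $\rho_\tau T_\tau(\rho_\tau^{-1}z)$ belongs to $\cT$, and for large $n$ so does
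\begin{equation}\label{e:comp}
R_{n,\tau}(z)=\rho_\tau^n\,T_\tau\big(\rho_\tau^{-n}S_\tau(z)\big).
\end{equation}

\begin{lem}\label{l:nonlin}
If $f$ is not special, then no $T\in\cT$ is affine, and some $T\in\cT$ has $T''(0)\ne0$.
\end{lem}

\begin{proof}
If $T$ is affine, then $L$ is invariant under $T$ and $\rho T\rho^{-1}$. It therefore has the period $(\rho-1)b_T\neq0$, which contradicts (R). If all second derivatives at $0$ vanish, then \eqref{e:comp} gives $T''(\rho^{-n}b_S)=0$ for all large $n$, so $T$ is affine.
\end{proof}

Given $T\in\cT$, define germs $Z_\tau$ and $\Phi_\tau$ at $u=0$ by
\[
Z_\tau(u)=u\,T_\tau(Z_\tau(u)),\qquad\Phi_\tau(u)=\log T_\tau'(Z_\tau(u)).
\]
Write $\Phi=c_0+c_1u+\cdots$, so that $c_1=b_TT''(0)/T'(0)$. The map $L\circ\rho^{-n}T\circ L^{-1}$ is an inverse branch of $F^n$, and it fixes $p_n=L(Z(\rho^{-n}))$. These points tend to $p$ and differ from it, so they are regular for large $n$. The multiplier $\rho_n$ of $F^n$ at $p_n$ and its logarithmic derivative $\alpha_n$ are
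\begin{equation}\label{e:expand}
\rho_n=\rho^ne^{-\Phi(\rho^{-n})},\qquad
\alpha_n=n\alpha-\dot\Phi(\rho^{-n})+n\alpha\rho^{-n}\Phi'(\rho^{-n}).
\end{equation}
Subtracting $n\re\alpha=nK\log|\rho|$ from $\re\alpha_n=K\log|\rho_n|$, we obtain
\[
\re(Kc_0-\dot c_0)+n\re(\alpha c_1\rho^{-n})=O(|\rho|^{-n}).
\]
Letting $n\to\infty$ shows that the first term is zero. Therefore
\begin{equation}\label{e:key}
\re\big(\alpha c_1(|\rho|/\rho)^n\big)\longrightarrow0 .
\end{equation}

\subsection{Reconstruction of the deformation}

\begin{lem}\label{l:rigidT}
Suppose that $\dot\Phi\equiv0$ for every $T\in\cT$. If $f$ is not special, suppose also that $\dot\rho=0$. Then $\dot\rho=0$ in all cases, and after a rescaling $\dot T=0$ for every $T\in\cT$.
\end{lem}

\begin{proof}
Differentiating the equation of $Z_\tau$ in $u$ gives $uZ_\tau'/Z_\tau=1/(1-ue^{\Phi_\tau})$. Hence $\dot Z=\kappa_TZ$ for a constant $\kappa_T$. Differentiating the same equation in $\tau$ then gives
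\begin{equation}\label{e:kappa}
\dot T=\kappa_T\,(T-zT').
\end{equation}
A rescaling subtracts the same constant from all the $\kappa_T$.

Assume first that $f$ is not special. Rescale so that $\dot T=0$ for one $T$, and let $S\in\cT$. Since $\dot\rho=0$, equation \eqref{e:kappa} for the family \eqref{e:comp} reads
\[
T'(\rho^{-n}S)\,\dot S=\rho^n\kappa_{R_n}\cdot\rho^{-n}(R_n-zR_n').
\]
As $n\to\infty$, the left side tends to $T'(0)\dot S$, and $\rho^{-n}(R_n-zR_n')$ tends to the constant $b_T\ne0$. So $\dot S$ is constant, that is, $\kappa_SzS''\equiv0$. By Lemma \ref{l:nonlin}, $\kappa_S=0$.

Assume now that $f$ is special. It is not a Latt\`es map, so $L$ is an exponential or a cosine, up to affine and M\"obius changes of variables, and $\rho$ is an integer. The $T\in\cT$ are the non-trivial elements of the deck group of $L$. They have the form $\pm z+b$, and the translations form an infinite cyclic group. By \eqref{e:kappa}, each $\dot T$ is constant.

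With $W=\dot L/L'$, the equation $L_\tau T_\tau=L_\tau$ gives $\dot T=T'W-W\circ T$. So the constant attached to a product $T_1T_2$ is $\dot T_1+T_1'\dot T_2$. A direct computation shows that the constant attached to $\rho T\rho^{-1}$ is $\dot\rho\,b_T+\rho\dot T$. If $T$ is a translation, then $\rho T\rho^{-1}$ is its $\rho$-th power, whose constant is $\rho\dot T$. Hence $\dot\rho=0$. Rescale so that the constant vanishes for a generating translation, and thus for all translations. If $T=-z+b$, then $\rho T\rho^{-1}$ differs from $T$ by a translation. So $\rho\dot T=\dot T$, and $\dot T=0$.
\end{proof}

\begin{lem}\label{l:descent}
If $\dot\rho=0$ and $\dot T=0$ for all $T\in\cT$, then $\dot f$ is trivial.
\end{lem}

\begin{proof}
For $z$ with $L'(z)\ne0$, let $X_z$ be the germ at $L(z)$ of the vector field $\dot L\circ L^{-1}$, where $L^{-1}$ is the local inverse through $z$. We have $\dot L\circ T=\dot L$ for all $T\in\cT$, so $X_z=X_0$ for all $z\in L^{-1}(p)$. Differentiating the iterates of \eqref{e:poincare} gives
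\begin{equation}\label{e:cohom}
\dot L(\rho^nz)=(F^n)^{\textstyle\cdot}(L(z))+(F^n)'(L(z))\,\dot L(z).
\end{equation}
If $F^n(y)=p$, then $(F^n)'(y)\ne0$. So \eqref{e:cohom} shows that $X_z$ is the same for all $z\in L^{-1}(y)$.

Let $M$ be the Riemann surface of the multivalued function $\dot L\circ L^{-1}$, with its algebraic branch points. There are a holomorphic surjection $\varpi\colon\C\to M$ and meromorphic functions $\Pi,X$ on $M$ with $L=\Pi\circ\varpi$ and $\dot L=X\circ\varpi$. Two non-critical points $z$ have the same image under $\varpi$ exactly when their germs $X_z$ agree. Being a holomorphic image of $\C$, the surface $M$ is a compact surface with at most two punctures. We have just seen that infinitely many fibers of $\Pi$ consist of a single unramified point. By the great Picard theorem, $\Pi$ extends to the compact surface, and it has degree one.

Thus $X$ is a single-valued holomorphic vector field on $L(\C)$. By \eqref{e:cohom}, it satisfies $X\circ F=\dot F+F'X$. A point outside $L(\C)$ is a superattracting fixed point of $F^2$. Near it, $|X(F^2x)|\le\frac12|X(x)|+C$. Every point of a punctured neighborhood is reached from a fixed compact annulus by iterating $F^2$, so $X$ is bounded there. Hence $X$ is holomorphic on $\PP$.

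Subtracting the trivial vector $X\circ f-f'X$ from $\dot f$, we may assume that $\dot F=0$. Differentiating $f_\tau F_\tau^n=F_\tau^nf_\tau$ gives $\dot f\circ F^n=((F^n)'\circ f)\,\dot f$. So $\dot f$ vanishes at every repelling periodic point, and $\dot f=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:rigid}}

\emph{Case 1: $J(f)$ is not contained in a circle.} Then $f$ is not special. By (ES) and Lemma \ref{l:real}, there is a regular point $p$ with $\rho\notin\R$. Choose $T$ with $c_1\ne0$, by Lemma \ref{l:nonlin}. Applying \eqref{e:key} to two consecutive values of $n$ gives $\alpha=0$, and hence $K=0$. The same argument shows that $\alpha(C)=0$ for every regular cycle with non-real multiplier.

Now let $T\in\cT$ be arbitrary. Since $\rho_{n+1}/\rho_n\to\rho$, infinitely many $\rho_n$ are non-real. For these $n$ we have $\alpha_n=0$, so $\dot\Phi(\rho^{-n})=0$ by \eqref{e:expand}. Hence $\dot\Phi\equiv0$. By Lemmas \ref{l:rigidT} and \ref{l:descent}, $\dot f$ is trivial.

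\emph{Case 2: $J(f)$ is contained in a circle.} All repelling multipliers are real, and replacing $\dot f$ by $\iota_*\dot f$ conjugates each $\alpha(C)$. Replace $\dot f$ by $\frac12(\dot f+\iota_*\dot f)$. Then $\alpha(C)=K\ell(C)$ for all regular cycles, and we must show that $K=0$ and that the new vector is trivial. Fix a regular point $p$.

If $f$ is not special, choose $T$ with $c_1\ne0$. By \eqref{e:expand}, $e^{-\Phi(\rho^{-n})}$ is real for all large $n$, so $c_1$ is real. As $\alpha$ and $\rho$ are also real, \eqref{e:key} gives $\alpha=0$ and $K=0$. Then $\alpha_n=0$ for every $T$ and all large $n$, so $\dot\Phi\equiv0$.

If $f$ is special, each $\Phi$ is constant with real part zero. So $\alpha_n=K\log|\rho_n|=n\alpha$, and \eqref{e:expand} again gives $\dot\Phi\equiv0$.

In both cases, Lemmas \ref{l:rigidT} and \ref{l:descent} show that $\dot\rho=0$, so that $K=0$, and that $\dot f$ is trivial. \qed

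\begin{proof}[Proof of Corollary \ref{c:blaschke}]
Apply Theorem \ref{t:rigid} to $\dot f$ and $i\dot f$. If $J(f)$ is not in a circle, we are done. Otherwise, $\dot f+\iota_*\dot f$ and $i(\dot f-\iota_*\dot f)$ are both trivial, and hence so is $\dot f$. A null vector of the Weil--Petersson semi-norm on $\mathcal B_D$ has $\alpha(C)=0$ for all repelling cycles \cite[Section 2.3]{HLP25}. It is therefore trivial.
\end{proof}

\section{The Hessian form defines a path metric}\label{s:metric}

\subsection{Null vectors}

Suppose that $\Omega$ contains a Latt\`es map. Its Julia set is $\PP$, so all maps of the family are topologically conjugate to it. They are then Latt\`es maps, and their multipliers have moduli in the countable set $\{D^{k/2}\}_{k\geq1}$ \cite{Mil06}. So each $\ell_C$ is constant, and the form vanishes by Lemma \ref{l:null}.

From now on, $\Omega$ contains no Latt\`es map. By Lemma \ref{l:null} and Theorem \ref{t:rigid}, a null vector is trivial or bending. Conversely, a trivial or bending vector has $\dot\ell_C=\re\alpha(C)=0$ for all $C$, so it is null by Lemma \ref{l:null}. This proves Theorem \ref{t:main}(1).

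\subsection{Proof of Theorem \ref{t:main}(2)}

A non-discrete fiber of $\Omega\to\mathrm{rat}_D$ is an analytic set of positive dimension. It contains a non-constant smooth arc, which has length zero by Lemma \ref{l:null}. Assume now that the fibers are discrete. Fix $\lambda_0$ and keep the notation of Section \ref{s:form}.

\begin{lem}\label{l:isolated}
The point $\lambda_0$ is isolated in
\[
A=\{\lambda\in\BB:\ \ell_g(\lambda)/\ell_g(\lambda_0)\text{ does not depend on }g\in\cG\}.
\]
\end{lem}

\begin{proof}
The equations of $A$ are pluriharmonic on $\BB$, so they all complexify to a common domain. Hence $A$ is a real-analytic set. If $\lambda_0$ is not isolated in it, the curve selection lemma gives a non-constant analytic arc $\gamma$ in $A$. Along $\gamma$ we have $\dot\ell_g=K\ell_g$, with $K$ independent of $g$. By Lemma \ref{l:null} and Theorem \ref{t:rigid}, $K=0$. So $\ell_C$ is constant along $\gamma$ for all but finitely many $C$.

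The set of $s$ for which $\gamma'(s)$ is non-trivial is open. Suppose that it contains an interval. On this interval, the Julia sets lie in circles by Theorem \ref{t:rigid}. The multipliers are then real, and all but finitely many have constant modulus, so those are constant. This contradicts Corollary \ref{c:blaschke}. Thus $\gamma'$ is always trivial, and $\gamma$ lies in one fiber, which is impossible.
\end{proof}

For a cylinder $[w]\subset\Sigma$, put $F_w(\lambda)=\tilde\nu_\lambda[w]$. This is the derivative at $s=0$ of $\cP(\phi_\lambda+s\mathbf 1_{[w]})$. By \eqref{e:der}, the Cauchy--Schwarz inequality and \eqref{e:var},
\begin{equation}\label{e:cr}
|dF_w(v)|=|\Cov(\mathbf 1_{[w]},\dot\phi)|\le\Var(\mathbf 1_{[w]})^{1/2}\Var(\dot\phi)^{1/2}\le C_w\|v\|_G
\end{equation}
on each compact subset of $\BB$.

Suppose that $\tilde\nu_\lambda=\tilde\nu_{\lambda_0}$. Let $w$ be the word that represents $g\in\cG$. The Gibbs property gives $\tilde\nu_\lambda[w^k]\asymp e^{-k(\delta(\lambda)\ell_g(\lambda)+\eta n(g))}$. Hence $\delta(\lambda)\ell_g(\lambda)=\delta(\lambda_0)\ell_g(\lambda_0)$ for all $g$, and $\lambda\in A$.

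Let $\BB'\Subset\BB$ be any sufficiently small ball centered at $\lambda_0$. By Lemma \ref{l:isolated}, its boundary avoids $A$. By compactness, there are $c>0$ and finitely many words $w$ with
\[
\max_w|F_w(\lambda)-F_w(\lambda_0)|\ge c\qquad\text{for all }\lambda\in\partial\BB' .
\]
By \eqref{e:cr}, every path from $\lambda_0$ that leaves $\BB'$ has length at least $c/\max_wC_w$. So $d_G(\lambda_0,\cdot)$ is bounded below by a positive constant outside $\BB'$. Since the form is continuous, we also have $d_G(\lambda_0,\lambda)\to0$ as $\lambda\to\lambda_0$. Therefore $d_G$ is a distance that induces the usual topology. \qed

\subsection{Proof of Corollary \ref{c:poly}}

A $\Lambda$-hyperbolic component contains no Latt\`es map and is finite-to-one over $\mathrm{rat}_D$. So the first assertion follows from Theorem \ref{t:main}(2). The bounded polynomial components have connected Julia sets \cite[Lemma 2.1]{BH24}, so it remains to prove the second assertion.

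Let $f=f_{\lambda_0}$ be a polynomial whose Julia set is connected and lies in a circle. The reflection $\iota$ preserves the exceptional set of $f$. If $\iota(\infty)\ne\infty$, then $f$ is conjugate to $z^D$. Otherwise $J(f)$ is a segment, and $f$ is conjugate to plus or minus a Chebyshev polynomial.

In the Chebyshev case, all finite critical points are preperiodic and lie in $J(f)$. By stability, the nearby $f_\lambda$ are postcritically finite. There are only countably many conjugacy classes of such polynomials, so every vector at $\lambda_0$ is trivial.

In the other case, normalize the family so that $f=z^D$ and $\dot f=\sum_{j\le D-2}u_jz^j$. Then $\iota_*\dot f=-\sum\bar u_jz^{2D-j}$. The trivial vectors are spanned by $1-Dz^{D-1}$, $z^D$ and $z^{2D}-Dz^{D+1}$. Since $\dot f+\iota_*\dot f$ has no term of degree $D-1$, $D$ or $D+1$, it is trivial only if $\dot f=0$. \qed

\section{The case $\eta=0$}\label{s:zero}

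We prove Theorem \ref{t:zero}. Now $f=f_{\lambda_0}$ is hyperbolic or parabolic, and the closure of its postcritical set meets $J$ only at parabolic points. The first zero $t$ of $P$ equals $\dim_HJ$ \cite{DU91}, so $t=\lim_{\eta\to0}\delta_\eta(\lambda_0)$.

\begin{lem}\label{l:sumzero}
There is $\eps>0$ such that $\sum_{g\in\cI}|g'(0)|^{t-\eps}<\infty$.
\end{lem}

\begin{proof}
Let $W$ be a small neighborhood of the parabolic cycles, disjoint from $B_{2a}$, and empty if there are none. Choose $r$ so that $B(y,2r)$ avoids the postcritical set for all $y\in J\setminus W$. Let $\cI_k$ be the set of $g\in\cI$ with exactly $k$ indices $j\in[0,n(g)]$ such that $f^jg(0)\notin W$. These indices are $2r$-times of $g(0)$. The sets $g(V)$, $g\in\cI$, are disjoint, so Lemma \ref{l:holes} and \eqref{e:conf} with $\eta=0$ give
\[
\sum_{g\in\cI_k}|g'(0)|^t\le Ce^{-ck}.
\]

Cut the backward orbit from $0$ to $g(0)$ at its points outside $W$. Inside $W$, it follows the local inverse along a parabolic cycle. So from a given point of $J\setminus W$ there are at most $D^2$ blocks of each length $l$. Let $\mathsf p$ be the largest number of petals at a parabolic point. By \cite[Section 8]{ADU93}, the branch along a block of length $l$ has derivative $O(l^{-1-1/\mathsf p})$, and $t>\mathsf p/(\mathsf p+1)$. Fix $s<t$ with $s(1+1/\mathsf p)>1$. Summing block by block, we get
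\[
\sum_{g\in\cI_k}|g'(0)|^s\le C^k .
\]
This also holds, for any $s\in(0,t)$, if $W$ is empty. By H\"older's inequality, the sum with exponent $(1-\vartheta)t+\vartheta s$ is at most $(Ce^{-ck})^{1-\vartheta}C^{k\vartheta}$. For small $\vartheta>0$, this is summable in $k$.
\end{proof}

By Lemma \ref{l:sumzero} and \eqref{e:bc}, the operators of $s\psi_\lambda-un$ are holomorphic in the complexified variables $(\lambda,s)$ on a fixed neighborhood of $(\lambda_0,t)$, for all $u\ge0$. They are also norm-continuous in $u\geq0$. The inducing scheme does not depend on $\eta$, so $\cP(\lambda_0,\delta_\eta(\lambda_0),\eta)=0$ for all small $\eta>0$. Hence $\cP(\lambda_0,t,0)=0$.

The implicit function theorem now solves $\cP(\lambda,s,\eta)=0$ for $\lambda$ in a fixed ball and $0\le\eta<\eta_0$. The solution $s(\lambda,\eta)$ is real-analytic in $\lambda$ and is continuous in $\eta$, together with its $\lambda$-derivatives. For $\eta>0$, it agrees with $\delta_\eta$ near $\lambda_0$, and hence on the whole ball by Theorem \ref{t:form} and analytic continuation. For the same reason, the second formula in \eqref{e:var} holds on the whole ball. Letting $\eta\to0$ shows that $\dim_HJ_\lambda=s(\lambda,0)$ is real-analytic.

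In that formula, the numerator is continuous at $\eta=0$. The denominator is $-\delta_\eta\int\psi_\lambda\,d\tilde\nu_\lambda+\eta\bar n_\lambda$, and its first term is also continuous at $\eta=0$. By the Gibbs property and dominated convergence,
\[
\eta\,\bar n_\lambda\le C\sum_{g\in\cI}\eta\,n(g)\,e^{-\eta n(g)}\,|g'(0)|^{t-\eps}\longrightarrow0 .
\]
So the pressure forms converge to the real-analytic form $\Var(\dot\phi)/(-\int\phi_\lambda\,d\tilde\nu_\lambda)$ of the potentials $\phi_\lambda=(\dim_HJ_\lambda)\,\psi_\lambda$.

Lemma \ref{l:null} and the proof of Theorem \ref{t:main} use only that $\cP(\phi_\lambda)\equiv0$ and that the form is a positive continuous multiple of $\Var(\dot\phi)$. They therefore apply to the limit form. \qed

\begin{thebibliography}{BCLS15}
\small
\bibitem[ADU93]{ADU93} J. Aaronson, M. Denker, M. Urba\'nski, \emph{Ergodic theory for Markov fibred systems and parabolic rational maps}, Trans. Amer. Math. Soc. 337 (1993).
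\bibitem[BR86]{BR86} L. Bers, H. Royden, \emph{Holomorphic families of injections}, Acta Math. 157 (1986).
\bibitem[BH24]{BH24} F. Bianchi, Y. M. He, \emph{Pressure path metrics on parabolic families of polynomials}, arXiv:2409.10462.
\bibitem[BH25]{BH25} F. Bianchi, Y. M. He, \emph{Analyticity of the Hausdorff dimension and metric structures on Misiurewicz families of polynomials}, arXiv:2508.12493.
\bibitem[BCK23]{BCK23} H. Bray, R. Canary, L.-Y. Kao, \emph{Pressure metrics for deformation spaces of quasifuchsian groups with parabolics}, Algebr. Geom. Topol. 23 (2023).
\bibitem[Bri10]{Bri10} M. Bridgeman, \emph{Hausdorff dimension and the Weil--Petersson extension to quasifuchsian space}, Geom. Topol. 14 (2010).
\bibitem[BCLS15]{BCLS15} M. Bridgeman, R. Canary, F. Labourie, A. Sambarino, \emph{The pressure metric for Anosov representations}, Geom. Funct. Anal. 25 (2015).
\bibitem[BE07]{BE07} X. Buff, A. Epstein, \emph{From local to global analytic conjugacies}, Ergodic Theory Dynam. Systems 27 (2007).
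\bibitem[DU91]{DU91} M. Denker, M. Urba\'nski, \emph{Hausdorff and conformal measures on Julia sets with a rationally indifferent periodic point}, J. London Math. Soc. 43 (1991).
\bibitem[Dob12]{Dob12} N. Dobbs, \emph{Measures with positive Lyapunov exponent and conformal measures in rational dynamics}, Trans. Amer. Math. Soc. 364 (2012).
\bibitem[EvS11]{EvS11} A. Eremenko, S. van Strien, \emph{Rational maps with real multipliers}, Trans. Amer. Math. Soc. 363 (2011).
\bibitem[HLP24]{HLP24} Y. M. He, H. Lee, I. Park, \emph{Pressure metrics in geometry and dynamics}, arXiv:2407.18441.
\bibitem[HLP25]{HLP25} Y. M. He, H. Lee, I. Park, \emph{Analytic theory on the space of Blaschke products: simultaneous uniformization and Weil--Petersson metric}, arXiv:2507.17077.
\bibitem[HN23]{HN23} Y. M. He, H. Nie, \emph{A Riemannian metric on hyperbolic components}, Math. Res. Lett. 30 (2023).
\bibitem[JX23]{JX23} Z. Ji, J. Xie, \emph{Homoclinic orbits, multiplier spectrum and rigidity theorems in complex dynamics}, Forum Math. Pi 11 (2023).
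\bibitem[Kao20]{Kao20} L.-Y. Kao, \emph{Pressure metrics and Manhattan curves for Teichm\"uller spaces of punctured surfaces}, Israel J. Math. 240 (2020).
\bibitem[KR97]{KR97} P. Koskela, S. Rohde, \emph{Hausdorff dimension and mean porosity}, Math. Ann. 309 (1997).
\bibitem[LM97]{LM97} M. Lyubich, Y. Minsky, \emph{Laminations in holomorphic dynamics}, J. Differential Geom. 47 (1997).
\bibitem[MU03]{MU03} R. D. Mauldin, M. Urba\'nski, \emph{Graph directed Markov systems}, Cambridge Univ. Press, 2003.
\bibitem[McM94]{McM94} C. McMullen, \emph{Complex dynamics and renormalization}, Princeton Univ. Press, 1994.
\bibitem[McM08]{McM08} C. McMullen, \emph{Thermodynamics, dimension and the Weil--Petersson metric}, Invent. Math. 173 (2008).
\bibitem[Mil06]{Mil06} J. Milnor, \emph{On Latt\`es maps}, in Dynamics on the Riemann sphere, Eur. Math. Soc., 2006.
\bibitem[Muk14]{Muk14} S. Mukherjee, \emph{Parabolic arcs of the multicorns: real-analyticity of Hausdorff dimension, and singularities of $\mathrm{Per}_n(1)$ curves}, arXiv:1410.1180.
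\bibitem[Prz93]{Prz93} F. Przytycki, \emph{Lyapunov characteristic exponents are nonnegative}, Proc. Amer. Math. Soc. 119 (1993).
\bibitem[PRL11]{PRL11} F. Przytycki, J. Rivera-Letelier, \emph{Nice inducing schemes and the thermodynamics of rational maps}, Comm. Math. Phys. 301 (2011).
\bibitem[PRS04]{PRS04} F. Przytycki, J. Rivera-Letelier, S. Smirnov, \emph{Equality of pressures for rational functions}, Ergodic Theory Dynam. Systems 24 (2004).
\bibitem[PU10]{PU10} F. Przytycki, M. Urba\'nski, \emph{Conformal fractals: ergodic theory methods}, Cambridge Univ. Press, 2010.
\bibitem[Ran93]{Ran93} T. Ransford, \emph{Variation of Hausdorff dimension of Julia sets}, Ergodic Theory Dynam. Systems 13 (1993).
\bibitem[Rit22]{Rit22} J. F. Ritt, \emph{Periodic functions with a multiplication theorem}, Trans. Amer. Math. Soc. 23 (1922).
\bibitem[RL07]{RL07} J. Rivera-Letelier, \emph{A connecting lemma for rational maps satisfying a no-growth condition}, Ergodic Theory Dynam. Systems 27 (2007).
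\bibitem[Rue82]{Rue82} D. Ruelle, \emph{Repellers for real analytic maps}, Ergodic Theory Dynam. Systems 2 (1982).
\end{thebibliography}

\end{document}
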